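\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in]}{geometry}
\numberwithin{equation}{section}
\newtheorem{Result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\hD}{\hat D}
\newcommand{\hL}{\hat\Delta}
\newcommand{\hdiv}{\widehat{\operatorname{div}}\,}
\newcommand{\av}[1]{\underline{#1}}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\Eqsref}[1]{Eqs.~\eqref{#1}}

\title{Global existence and sharp asymptotics for parabolic-hyperbolic formulations of the Einstein vacuum constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the modified parabolic-hyperbolic formulation of the vacuum constraints of Beyer, Frauendiener and Ritchie, who derived asymptotic flatness for solutions which are assumed to be global and to have radial expansions. We prove, without symmetries, that the Cauchy data which generate global, ADM asymptotically flat solutions form an open set, and that this set contains the standard black hole data. We find the exact asymptotics of these solutions. On an open and dense subset they contain a logarithm which no change of coordinates removes, so that the \emph{strong} asymptotic flatness expected so far fails generically. Finally we give a new formulation, which differs from the old one only outside an arbitrarily large sphere, and prove that it yields strongly asymptotically flat initial data sets for open sets of Cauchy data.
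\end{abstract}

\section{Introduction}

A \emph{vacuum initial data set} $(\Sigma,\gamma_{ab},K_{ab})$ consists of a Riemannian $3$-manifold and a symmetric tensor field subject to the \emph{Einstein vacuum constraint equations}
\begin{equation}\label{constraints}
{}^{(3)}R-K_{ab}K^{ab}+K^2=0,\qquad \nabla_aK^a{}_c-\nabla_cK=0,
\end{equation}
where $K=K^a{}_a$. Each such data set determines a maximal globally hyperbolic vacuum spacetime \cite{CBG}. The constraints are under-determined, and they are usually reduced to an elliptic boundary value problem in which the fall-off at infinity is prescribed \cite{BI}.

One can instead foliate $\Sigma$ by spheres and integrate outwards. Bartnik \cite{B93} solved the Hamiltonian constraint globally in this way, as a parabolic equation. Sharples \cite{Sharples} included the momentum constraint in the quasi-spherical gauge, and R\'acz \cite{Racz} wrote the full constraints as a parabolic-hyperbolic system for general foliations. Their existence results for the coupled systems are local. The global question is raised in both \cite{BI} and \cite{Racz}.

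The studies \cite{BEF,BEFR,CR19} indicated that R\'acz's systems generically do not produce asymptotically flat data. Beyer, Frauendiener and Ritchie \cite{BFR} then proposed to tie the normal component $\kappa$ of $K_{ab}$ to its tangential trace $q$ by $\kappa=\R q$. Their main result \cite[Result~2]{BFR} says that \emph{if} a solution extends to infinity and has expansions in integer powers of the radius, then it is asymptotically flat in the strong sense of \cite{DF}. From this and from numerical experiments they concluded that strong asymptotic flatness is generic. Csuk\'as and R\'acz \cite{CR23} later gave numerical evidence that it is enough to control the monopole part of a free field. The hyperboloidal case is treated in \cite{BR,CR25}. Recently Chen and Klainerman \cite{CK} proved a global small-data theorem, allowing very slow decay, for a different outward scheme made of transport and elliptic equations. We know of no earlier theorem which gives global asymptotically flat solutions of the coupled parabolic-hyperbolic system for an open set of Cauchy data.

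We prove the following. Let $\U$ be the set of Cauchy data whose solutions are global and have ADM fall-off.
\begin{itemize}
\item The set $\U$ is open, and membership can be verified at a finite radius (Result~\ref{R1}). This holds for a much larger class of free data than that of \cite{BFR}, up to the sharp threshold $\R=-1/4$.
\item For the free data of \cite{BFR}, the assumed expansions can be replaced by boundedness and convergence. The true expansions contain logarithms, and strong asymptotic flatness is equivalent to the vanishing of an explicit vector $b\in\mathbb R^3$ (Result~\ref{R2}).
\item We have $b\neq0$ on an open and dense subset of $\U$. The hypothesis of \cite[Result~2]{BFR} holds only for a nowhere dense set of Cauchy data (Result~\ref{R3}).
\item Passing to $\kappa=-\frac38q-\frac12\av q$ at large radii, where $\av q$ is the mean of $q$, restores strong asymptotic flatness on open sets which exhaust $\U$ (Result~\ref{R4}).
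\end{itemize}

Several ingredients come from earlier work. Our energy method is in the spirit of the Fuchsian approach to global existence \cite{BOO}. The particular difficulty here is that hyperbolicity degenerates at infinity. The idea of acting separately on the monopole is from \cite{CR23}. The dipole moment of the scalar curvature is a known obstruction to the existence of a centre of mass \cite{Huang,CT}; see also \cite{CG} for data which admit no Regge--Teitelboim chart. Our backward uniqueness argument adapts \cite{AN,Kot}.

Sections~\ref{sec:prelim} and \ref{sec:form} introduce the notation and the equations. Section~\ref{sec:asym} fixes the asymptotic conditions. The main results are proved in Section~\ref{sec:main} and applied to black hole data in Section~\ref{sec:bh}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $2+1$-decomposition}

Let $\Sigma=[\rho_0,\infty)\times\Sp$ with $\rho_0>0$. With the conventions of \cite{BFR} we write
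\begin{align*}
\gamma&=A^2d\rho^2+h_{AB}(dx^A+B^Ad\rho)(dx^B+B^Bd\rho),\\
K_{ab}&=\kappa N_aN_b+N_ap_b+N_bp_a+Q_{ab}+\tfrac12qh_{ab}.
\end{align*}
Here $A>0$ and $N_a=A\nabla_a\rho$. The fields $p$ and $Q$ are intrinsic to the leaves, and $Q$ is trace-free. We regard intrinsic fields as $\rho$-dependent fields on $\Sp$ and use the rescaled quantities
\[
t=\log\rho,\quad g=\rho^{-2}h,\quad \beta^A=\rho B^A,\quad \Theta=\rho^{-1}Q,\quad a=A-1,\quad y=\rho q .
\]
A dot denotes $\partial_t$, and $t_i=\log\rho_i$ throughout. Let $T=\partial_t-\mathcal L_\beta$, let $\mathcal K$ be the Gauss curvature of $g$, and set, raising indices with $g$,
\[
\chi_{AB}=g_{AB}+\tfrac12Tg_{AB},\qquad \chi=g^{AB}\chi_{AB},\qquad
f=T\chi-\chi+\tfrac12\chi^2+\tfrac12\chi_{AB}\chi^{AB}.
\]
In the notation of \cite{BFR}, $\chi=-\rho\overset{\star}{k}$. If $g=\Omega$ is the round unit metric and $\beta=0$, then $\chi=2$ and $f=\mathcal K=1$.

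\subsection{Norms and order symbols}

Hatted operators refer to $\Omega$. The $\Omega$-mean of a function $F$ is $\av F$, and $n=(n_1,n_2,n_3)$ is the position vector of $\Sp\subset\mathbb R^3$. We write $F=O(\varphi(t))$ if $|\partial_t^j\hD^kF|_\Omega\le C_{jk}\varphi(t)$ for large $t$ and \emph{all} $j,k\ge0$.

The norm and scalar product of $H^s(\Sp)$ are $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$. On functions and one-forms we take $\|F\|_s=\|\Lambda^sF\|_{L^2}$, where $\Lambda^2$ is one plus the non-negative Hodge Laplacian of $\Omega$. The operator $\Lambda$ has scalar principal symbol and commutes with the gradient and the divergence. We use $\|F\|_{C^2}\le C\|F\|_4$ and the Moser inequality \cite[Ch.~13, \S3]{Taylor}
\begin{equation}\label{moser}
\|\hD^iF\otimes\hD^jG\|_0\le C\big(\|F\|_{C^0}\|G\|_{i+j}+\|F\|_{i+j}\|G\|_{C^0}\big).
\end{equation}

\section{Parabolic-hyperbolic formulations of the constraints}\label{sec:form}

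\subsection{The modified system with a monopole term}

Given functions $\R$ on $\Sigma$ and $\nu=\nu(\rho)$, we impose
\begin{equation}\label{closure}
\kappa=\R q-\nu\av q,\qquad \mu:=\R+\tfrac12 .
\end{equation}
Substituting this into R\'acz's form of \Eqref{constraints} \cite{Racz,BFR} and rescaling, we obtain
\begin{align}
\chi\,TA&=A^2\Delta A+fA-(\mathcal K+e)A^3,\label{eqA}\\
Ty&=A\operatorname{div}p+2p\cdot DA+y+\chi\big((\mu-1)y-\nu\av y\big)-\Theta^{AB}\chi_{AB},\label{eqy}\\
Tp&=AD(\mu y)-\chi p+\big((\mu-1)y-\nu\av y\big)DA-\operatorname{div}(A\Theta),\label{eqp}
\end{align}
where all operations refer to $g$ and
\begin{equation}\label{edef}
e=(\mu-\tfrac14)y^2-\nu y\av y-|p|^2-\tfrac12|\Theta|^2=\tfrac12\rho^2(K^2-K_{ab}K^{ab}).
\end{equation}
The system of \cite{BFR} is the case $\nu=0$.
\begin{description}
\item[Free data:] Smooth fields $g,\beta,\Theta,\mu,\nu$. We always assume $\nu\ge0$, the parabolicity condition $\chi>0$ and the hyperbolicity condition $\mu>0$.
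\item[Unknowns:] The fields $A,q,p$. Their smooth values at $\rho_0$, with $A>0$, are the \emph{Cauchy data}. These carry the $C^\infty$ topology.
\end{description}

\subsection{Symmetric form and local theory}

Let $\omega=\sqrt\mu$, and let $J$ be the positive $\Omega$-symmetric endomorphism of $T^*\Sp$ with $|J\xi|_g=|\xi|_\Omega$. Define
\[
p=\omega Jv,\qquad U=(y,v),\qquad X=(a,U).
\]
The terms of $\dot U$ which contain derivatives of $U$ are
\begin{equation}\label{principal}
\beta^A\hD_AU+A\omega\big((J^{-1})^{AB}\hD_Av_B,\;J^{-1}\hD y\big),
\end{equation}
with the index of $J^{-1}$ raised by $\Omega$. Their coefficients are $\Omega$-symmetric. So we have a quasilinear parabolic equation for $a$ coupled to a symmetric hyperbolic system for $U$ which contains at most first derivatives of $a$. The standard energy theory of such systems \cite{VH,Kaw} is unaffected by the mean, which is bounded on every $H^s$. It gives the following.
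\begin{itemize}
\item[(L1)] All Cauchy data have a unique maximal smooth solution in the increasing $\rho$-direction. It extends beyond any finite radius up to which $\|X\|_4$ and $1/A$ stay bounded.
\item[(L2)] If a solution exists on $[\rho_0,\rho_1]$, so do those with nearby Cauchy data. They depend continuously on the data in $C^\infty$, and their directional derivatives with respect to the data exist and solve the linearised system.
\end{itemize}

\section{Asymptotics of data sets and of free data}\label{sec:asym}

\begin{defn}\label{def:free}
The free data are \emph{admissible} if there are constants $\tau>1/2$, $0<\sigma<1/4$ and $C>0$ such that, for large $t$,
\begin{gather*}
g-\Omega,\ \beta,\ \omega^{-1}\Theta=O(\rho^{-\tau}),\qquad (C\rho)^{-1}\le\mu\le\sigma,\qquad \partial_t\log\mu\ge-2,\\
\nu,\ \hD\log\mu,\ \partial_t\log\mu=O(1),\qquad \hD\omega,\ \hD\partial_t\log\mu=O(1/t).
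\end{gather*}
They are \emph{standard} if $\nu=0$, $\mu=c/\rho+O(\rho^{-2})$ for a smooth function $c>0$ on $\Sp$, and
\begin{equation}\label{fast}
g-\Omega,\ \beta=O(\rho^{-2}),\qquad \Theta=O(\rho^{-3}).
\end{equation}
\end{defn}

The standard free data are those of \cite[Result~2]{BFR}, with $c=\R^{(1)}$. They satisfy $\log\mu=-t+\log c+O(\rho^{-1})$ and are therefore admissible with $\tau=2$ and any $\sigma\in(0,1/4)$.

\begin{defn}\label{def:AF}
For fixed free data, $\U$ is the set of Cauchy data whose solution exists on all of $\Sigma$ and satisfies $a,y,p=O(\rho^{-\lambda})$ for some $\lambda>1/2$. A data set is \emph{strongly asymptotically flat} if in some chart $x$ at infinity, with $R=|x|$ and a constant $M$,
\[
\gamma_{ij}=\Big(1+\frac{2M}R\Big)\delta_{ij}+k_{ij},\qquad |k|+R|\partial k|+R^2|\partial^2k|+|K_{ij}|\le CR^{-2}.
\]
\end{defn}

We identify solutions with their Cauchy data. For admissible free data, a global solution lies in $\U$ precisely if, in the chart $x=\rho n$, we have $\gamma_{ij}-\delta_{ij}=O(\rho^{-\lambda})$ and $K_{ij}=O(\rho^{-1-\lambda})$ for some $\lambda>1/2$. This is the usual ADM fall-off. It guarantees the existence of the ADM mass and of the momentum $P_i=\frac1{8\pi}\lim\oint(K_{ij}-K\gamma_{ij})N^j$. Strong asymptotic flatness is the notion called asymptotic flatness in \cite{BFR}, with the order symbol understood to control two derivatives of the metric.

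\section{Vacuum initial data sets obtained by outward evolution}\label{sec:main}

\subsection{The spherically symmetric case}\label{sec:sph}

Let $g=\Omega$, $\beta=0$, $\Theta=0$ and $\mu=\mu(\rho)$. As in \cite{BFR}, the spherically symmetric solutions can be found explicitly:
\begin{equation}\label{sph}
p=0,\qquad \dot y=-(1-2\mu+2\nu)y,\qquad A^{-2}=1-\frac{2m}\rho+\frac{y^2}4 .
\end{equation}
This shows two limits on any general theorem. First, $A^{-2}$ can reach zero at a finite radius, so not all solutions are global. Second, let $\nu=0$ and let $\mu\ge1/4$ be constant. Then $y$ is a multiple of $\rho^{2\mu-1}$, so the flat solution belongs to $\U$ but not to its interior. The condition $\sigma<1/4$, which keeps $\R$ below $-1/4$, is therefore sharp in the next result.

\subsection{Global existence without symmetries}

\begin{Result}[\textbf{Global existence and stability}]\label{R1}
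Let the free data be admissible and let $\frac12<\lambda<\min\{\tau,1-2\sigma\}$. There is a radius $\rho_*$, depending only on $\lambda$ and on the bounds in Def.~\ref{def:free}, with the following property. If a solution satisfies
\begin{equation}\label{funnel}
\|X(\rho)\|_4<\rho^{-\lambda}
\end{equation}
at one radius $\rho\ge\rho_*$, then it exists and satisfies \Eqref{funnel} at all larger radii, and $X=O(\rho^{-\lambda})$. Moreover, $\U$ is open.
\end{Result}

\begin{proof}
\emph{Step 1: structure of the equations.} Admissibility gives $\omega=O(1)$ and $\omega^{-1}=O(\rho^{1/2})$. The fields $\chi-2$, $f-1$, $\mathcal K-1$, $J-1$, $\Theta$ and $\omega^{-1}\hD\Theta$ are $O(\rho^{-\tau})$. The functions $\omega$, $\mu$ and $\partial_t\log\mu$ differ from their means by $O(1/t)$. Using
\[
\dot v=\omega^{-1}J^{-1}\dot p-\big(\partial_t\log\omega+J^{-1}\dot J\big)v,\qquad \omega^{-1}\hD(\mu y)=\omega\hD y+2y\hD\omega,
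\]
we can therefore write \Eqsref{eqA}--\eqref{eqp} as
\begin{align}
\dot a&=\tfrac12\hL a-a+F,\label{sa}\\
\dot U&=\av\omega\,\mathsf PU-\mathsf GU+(\mathsf M_0^A+a\mathsf M_1^A)\hD_AU+H,\label{sU}
\end{align}
where
\[
\mathsf PU=(\hdiv v,\hD y),\qquad
\mathsf GU=\Big((1-2\av\mu)y+2\nu\av y,\ \big(2+\tfrac12\av{\partial_t\log\mu}\big)v\Big).
\]
By \Eqref{principal}, $\mathsf M_0=O(1/t)$ and $\mathsf M_1=O(1)$ are symmetric. With $\tilde U=(U,\av y)$, the remainders are finite sums of contractions of the types
\begin{align*}
F:&\quad O(\rho^{-\tau})\,(1,a,\hD a,\hD^2a),\qquad O(1)\,a^{j+1}(a,\hD a,\hD^2a),\qquad O(1)\,a^j\,\tilde U\tilde U,\\
H:&\quad O(\rho^{-\tau})\,(1,a,\hD a),\qquad O(1/t)\,\tilde U,\qquad O(\rho^{1/2})\,(a,\hD a)\,\tilde U .
\end{align*}
Here $0\le j\le3$, a bracket stands for any of its entries, and the coefficients depend only on the free data. The growing coefficient in $H$ reflects the degeneration of hyperbolicity.

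Both $\mathsf P$ and $\mathsf G$ commute with $\Lambda$. The operator $\mathsf P$ is skew-symmetric, and $\mathsf G\ge1-2\sigma$. For later use we note that, for standard free data, each $O(1/t)$ above is in fact $O(\rho^{-1/2})$, and $\mathsf G\ge1-C/\rho$.

\emph{Step 2: the energy inequality.} Let $s\ge4$ be even and suppose that $\|X\|_4\le\rho^{-\lambda}$ at the radius under consideration. Then $\rho^{1/2}\|X\|_{C^2}\le C/t$, because $\lambda>1/2$. Hence \Eqref{moser} gives
\[
\|F\|_{s-1}+\|H\|_s\le\frac{C_s}t\big(\|a\|_{s+1}+\|U\|_s\big)+C_s\rho^{-\tau}.
\]
Put $\mathsf M=\mathsf M_0+a\mathsf M_1$. Since $\Lambda^s$ is a differential operator with scalar principal symbol, $[\Lambda^s,\mathsf M^A\hD_A]U$ consists of terms $\hD^i\mathsf M\,\hD^jU$ with $i,j\le s$ and $i+j\le s+1$. We estimate these by \Eqref{moser}, applied to $\hD a$ and $\hD U$ at top order, and integrate the remaining symmetric term by parts. This yields
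\[
|\langle\mathsf M^A\hD_AU,U\rangle_s|\le C_s\big(t^{-1}+\|X\|_{C^1}\big)\|X\|_s^2 .
\]
Now $\frac12\hL-1=-\frac12(\Lambda^2+1)$ and $\langle F,a\rangle_s\le\|F\|_{s-1}\|a\|_{s+1}$. With Young's inequality we obtain
\begin{align*}
\frac12\frac d{dt}\|X\|_s^2\le{}&-\tfrac12\|a\|_{s+1}^2-\tfrac12\|a\|_s^2-(1-2\sigma)\|U\|_s^2\\
&+\frac{C_s}t\big(\|a\|_{s+1}^2+\|U\|_s^2\big)+C_st\rho^{-2\tau}.
\end{align*}
Fix $\lambda'$ with $\lambda<\lambda'<\min\{\tau,1-2\sigma\}$. As $\|a\|_{s+1}\ge\|a\|_s$, for $t$ beyond a threshold depending on $s$ we have
\begin{equation}\label{energy}
\frac12\frac d{dt}\|X\|_s^2\le-\lambda'\|X\|_s^2+C_st\rho^{-2\tau}.
\end{equation}

\emph{Step 3: global existence.} At a first radius where $\|X\|_4=\rho^{-\lambda}$, \Eqref{energy} gives
\[
\frac12\frac d{dt}\big(\rho^{2\lambda}\|X\|_4^2\big)\le\lambda-\lambda'+C_4t\rho^{2\lambda-2\tau}.
\]
This is negative if $\rho_*$ is large, a contradiction. So \Eqref{funnel} persists. For large $\rho_*$ it implies $A\ge1/2$, and the solution is global by (L1). Integrating \Eqref{energy} for each even $s$ now bounds $\rho^\lambda\|X\|_s$. The bounds on $t$-derivatives follow inductively from \Eqsref{sa}--\eqref{sU}, since $\rho^{1/2-2\lambda}\le\rho^{-\lambda}$.

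\emph{Step 4: openness.} Take a solution in $\U$, with rate $\lambda_0>1/2$. We may assume $\lambda_0<\min\{\tau,1-2\sigma\}$. We still need a bound for $\tilde v=Jv=\omega^{-1}p$. The terms $\mathcal L_\beta p$, $(\chi-2)p$, $y\hD a$ and $\av y\hD a$ in \Eqref{eqp} are $O(\rho^{-2\lambda_0})$, and $\omega^{-1}=O(\rho^{1/2})$. Therefore
\[
\partial_t\tilde v+(2+\partial_t\log\omega)\tilde v=O(\rho^{-\lambda_0}).
\]
The coefficient is $O(1)$ and at least $1$. Integration and induction on the number of derivatives give $\tilde v=O(\rho^{-\lambda_0})$. Thus \Eqref{funnel} holds, with any fixed $\lambda\in(\frac12,\lambda_0)$, at some $\rho_1\ge\rho_*$. By (L2) it holds there for all nearby Cauchy data, and these lie in $\U$ by Step~3.
\end{proof}

\subsection{Sharp radial expansions}

Suppose that admissible free data satisfy \Eqref{fast} and that $a,y,p=O(\rho^{-\lambda})$ with $0\le\lambda\le1$. Then \Eqsref{eqA}--\eqref{eqp} become
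\begin{align}
\dot a-\tfrac12\hL a+a&=(a+\tfrac12a^2)\hL a-\tfrac32a^2-\tfrac12a^3-\tfrac12eA^3+\tfrac12(f-\mathcal K)+O(\rho^{-2-\lambda}),\label{ra}\\
\dot y+y&=A\,\hdiv p+2p\cdot\hD a+2\mu y-2\nu\av y+O(\rho^{-2-\lambda}),\label{ry}\\
\dot p+2p&=A\hD(\mu y)+\big((\mu-1)y-\nu\av y\big)\hD a+O(\rho^{-2-\lambda}).\label{rp}
\end{align}
We first isolate a resonance in the equation for the lapse.

\begin{lemma}\label{lem:lapse}
For such free data, consider a solution in $\U$ with $y,p=O(\rho^{-1})$ and $e=e_\infty\rho^{-2}+O(\rho^{-2-\delta})$, where $e_\infty\in C^\infty(\Sp)$ and $\delta>0$. Then
\begin{equation}\label{lapse}
A=1+\frac m\rho+(b\cdot n)\frac{\log\rho}{\rho^2}+O(\rho^{-2}),\qquad b=-\frac3{8\pi}\int_{\Sp}e_\infty\,n\,d\Omega,
\end{equation}
where the constant $m$ is the ADM mass. The data set is strongly asymptotically flat if and only if $b=0$.
\end{lemma}

\begin{proof}
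Let $\lambda\in(\frac12,1)$ be a decay rate of the solution. The right side of \Eqref{ra} is $O(\rho^{-2\lambda})$. On spherical harmonics of degree $l=0$, $l=1$ and $l\ge2$, the operator $1-\frac12\hL$ equals $1$, equals $2$ and is at least $4$, respectively. Duhamel's formula in each $H^s$ thus gives $a=m/\rho+O(\rho^{-2\lambda})$ with $m$ constant. After decreasing $\delta$, it follows that
\begin{equation}\label{ra2}
\dot a-\tfrac12\hL a+a=-\tfrac12(3m^2+e_\infty)\rho^{-2}+\tfrac12(f-\mathcal K)+O(\rho^{-2-\delta}).
\end{equation}
The right side is $O(\rho^{-2})$. Hence $\av a=m/\rho+O(\rho^{-2})$, and the $l\ge2$ part of $a$ is $O(\rho^{-2})$.

For $l=1$ we must examine $f-\mathcal K$. Write $\chi=2+\chi_1$ and $g=\Omega+\tilde g$. The fields $\chi_1$, $\tilde g$ and the trace-free part of $\chi_{AB}$ are $O(\rho^{-2})$, so
\begin{align*}
f&=1+\dot\chi_1+2\chi_1+O(\rho^{-4}),\\
\mathcal K&=1+\tfrac12\big(\hD^A\hD^B\tilde g_{AB}-(\hL+1)\operatorname{tr}_\Omega\tilde g\big)+O(\rho^{-4}).
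\end{align*}
Since $\hD_A\hD_Bn=-n\,\Omega_{AB}$, integration by parts gives $\int\mathcal K\,n\,d\Omega=O(\rho^{-4})$. Testing \Eqref{ra2} against $\rho^2n$ therefore yields
\[
\frac d{dt}\int\rho^2\big(a-\tfrac12\chi_1\big)n\,d\Omega=-\frac12\int e_\infty n\,d\Omega+O(\rho^{-\delta}).
\]
The $l=1$ part of $a$ is $\frac3{4\pi}n\cdot\int a\,n\,d\Omega$, and \Eqref{lapse} follows.

In the chart $x=(\rho-m)n$ we now have $K_{ij}=O(R^{-2})$ and
\[
\gamma_{ij}=\Big(1+\frac{2m}R\Big)\delta_{ij}+2(b\cdot n)\frac{\log R}{R^2}\,n_in_j+O(R^{-2}).
\]
So $m$ is the ADM mass, and $b=0$ implies strong asymptotic flatness.

Conversely, let $x'$ be any chart as in Def.~\ref{def:AF}. Two charts of one end in which the metric tends to $\delta_{ij}$ at a positive power rate, with two derivatives, satisfy $x'=Sx+o(|x|)$ for an orthogonal matrix $S$ \cite[Cor.~3.2]{B86}. We may take $S=1$. By \Eqsref{constraints} and \eqref{edef},
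\[
{}^{(3)}R=-2\rho^{-2}e=-2e_\infty(x'/|x'|)\,|x'|^{-4}+o(|x'|^{-4}).
\]
Consequently, as $r\to\infty$,
\begin{equation}\label{dipole}
\int_{r_0<|x'|<r}{}^{(3)}R\;x'\,d^3x'=\frac{16\pi}3\,b\log r+o(\log r).
\end{equation}
On the other hand, in the chart $x'$ the scalar curvature is the sum of a radial function, of $\partial_i\partial_jk_{ij}-\partial_i\partial_ik_{jj}$, and of a term bounded by $C|x'|^{-5}$. The first contributes nothing to \Eqref{dipole}. The second contributes only bounded boundary terms after two integrations by parts. The contribution of the third converges. So the integral is bounded and $b=0$.
\end{proof}

\begin{Result}[\textbf{Sharp asymptotics}]\label{R2}
Let the free data be standard.
\begin{enumerate}
\item A global solution lies in $\U$ as soon as $A,q,p=O(1)$ and $A$ and $p$ converge uniformly as $\rho\to\infty$, with $\lim A>0$.
\item For every solution in $\U$ there are a constant $m$, a smooth function $u$ and a smooth one-form $\varpi$ on $\Sp$ such that
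\begin{align*}
A&=1+\frac m\rho+(b\cdot n)\frac{\log\rho}{\rho^2}+O(\rho^{-2}),\qquad b=\frac3{32\pi}\int_{\Sp}u^2\,n\,d\Omega,\\
q&=\frac u{\rho^2}+O\Big(\frac{\log\rho}{\rho^3}\Big),\qquad
p=\hD(cu)\frac{\log\rho}{\rho^2}+\frac\varpi{\rho^2}+O\Big(\frac{\log\rho}{\rho^3}\Big).
\end{align*}
The ADM mass is $m$ and the momentum is $P=-\frac1{8\pi}\int u\,n\,d\Omega$.
\item Such a data set is strongly asymptotically flat if and only if $b=0$.
\end{enumerate}
\end{Result}

\begin{proof}
1. By interpolation, $A\to A_\infty$ and $p\to p_\infty$ in $C^\infty(\Sp)$. Since $y=O(\rho)$ and $\mu=O(\rho^{-1})$, \Eqref{eqy} gives $\dot y+y=O(1)$, so $y=O(1)$. Hence \Eqsref{ra}--\eqref{rp} hold with $\lambda=0$. By \Eqref{ry}, $y$ converges smoothly to $y_\infty=A_\infty^{-1}\hdiv(A_\infty^2p_\infty)$. Then $\dot p$ and $\dot A$ converge as well, necessarily to zero. From \Eqref{rp} we get $2p_\infty=-y_\infty\hD A_\infty$, and so
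\[
2A_\infty y_\infty=-\hdiv\big(y_\infty A_\infty^2\hD A_\infty\big).
\]
Multiplying by the sign of $y_\infty$ shows that the Lipschitz function $|y_\infty|$ satisfies the same equation almost everywhere. Integration gives $y_\infty=0$, and then $p_\infty=0$. Now \Eqref{eqA} gives $A_\infty\hL A_\infty=A_\infty^2-1$. Evaluating this at a maximum and at a minimum shows that $A_\infty=1$.

Thus $\mathcal E=\|a\|_0+\|y\|_0+\|p\|_1$ tends to zero. Interpolation with the bounded $H^{16}$-norm gives $\|(a,y,p)\|_4^2\le C\mathcal E^{3/2}$, which controls all nonlinear terms in \Eqsref{ra}--\eqref{rp}. Since $\|\hdiv p\|_0\le\|p\|_1$, these equations imply $\dot{\mathcal E}\le-\mathcal E+C\mathcal E^{3/2}+C/\rho$ almost everywhere. Therefore $\mathcal E\le C\rho^{-9/10}$. Another interpolation, and the equations for the $t$-derivatives, give $a,y,p=O(\rho^{-3/4})$.

2.\ and 3. Let $\lambda\in(\frac12,1)$ be a decay rate. \Eqref{rp} gives $p=O(\rho^{-2\lambda})$. Then \Eqref{ry} gives $\partial_t(\rho y)=O(\rho^{1-2\lambda})$, so $\rho y=u+O(\rho^{1-2\lambda})$ for a smooth $u$. Lemma~\ref{lem:lapse} applies with $e_\infty=-u^2/4$. This proves part~3 and the expansion of $A$. In particular $\hD a=O(t\rho^{-2})$, and the error terms in \Eqsref{ry}--\eqref{rp} are $O(\rho^{-3})$. Using \Eqsref{rp}, \eqref{ry} and \eqref{rp} in turn, we find
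\[
\partial_t(\rho^2p)=O(1),\qquad \partial_t(\rho y)=O(t/\rho),\qquad \partial_t(\rho^2p)=\hD(cu)+O(t/\rho).
\]
Integration gives the expansions of $q$ and $p$. The formula for $P$ follows from $(K_{ab}-K\gamma_{ab})N^b=p_a-qN_a$.
\end{proof}

\subsection{The logarithms are generic}

\begin{Result}[\textbf{Generic failure of strong asymptotic flatness}]\label{R3}
Let the free data be standard. The Cauchy data with $b\ne0$ and $\hD(cu)\not\equiv0$ form an open and dense subset of $\U$. The corresponding data sets are not strongly asymptotically flat in any chart. The Cauchy data whose solutions have the radial expansions assumed in \cite[Result~2]{BFR} are nowhere dense among all Cauchy data.
\end{Result}

\begin{proof}
Fix a solution $X$ in $\U$. Result~\ref{R2} gives $X=O(\rho^{-1})$. By (L2) and Result~\ref{R1} there is a $t_*$ such that all solutions $X'$ with Cauchy data near those of $X$ satisfy $\|X'\|_4<\rho^{-2/3}$ for $t\ge t_*$. Put $Z=X'-X=(\alpha,W)$.

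We subtract the two copies of \Eqsref{sa}--\eqref{sU}. Both solutions are bounded by $C\rho^{-2/3}$ in $C^2$, so Step~1 of the proof of Result~\ref{R1} gives
\begin{gather*}
\|F'-F\|_{-1}+\|H'-H\|_0+\|\alpha\mathsf M_1^A\hD_AU'\|_0\le C\rho^{-1/6}\big(\|\alpha\|_1+\|W\|_0\big),\\
|\langle\mathsf M^A\hD_AW,W\rangle_0|\le C\rho^{-1/2}\|W\|_0^2 .
\end{gather*}
Recall that $\mathsf G\ge1-C/\rho$. After increasing $t_*$, the energy argument of Step~2 with $s=0$ yields $\frac12\frac d{dt}\|Z\|_0^2\le-(1-C\rho^{-1/6})\|Z\|_0^2$. As $\rho^{-1/6}$ is integrable in $t$,
\begin{equation}\label{lip}
\rho\|Z(t)\|_0\le C\rho_1\|Z(t_1)\|_0\quad(t\ge t_1\ge t_*),\qquad \|u'-u\|_0\le C\rho_1\|Z(t_1)\|_0 .
\end{equation}
So $u\in L^2$ depends continuously on the Cauchy data. The conditions $b=0$ and $u\in\mathbb R\,c^{-1}$ are closed in $L^2$, which proves openness.

For density, let $\psi$ be smooth with $\|\psi\|_0=1$. We test the difference of the two copies of \Eqref{eqy} against $\psi$ and move all derivatives off $Z$ by integrating by parts. Since $p=\omega Jv$ and $\omega=O(\rho^{-1/2})$, we get
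\[
\Big|\frac d{dt}\langle\psi,\rho(y'-y)\rangle_0\Big|\le C_\psi\,\rho^{1/2}\|Z\|_0 .
\]
With \Eqref{lip} this gives
\begin{equation}\label{tail}
\big|\langle\psi,\,u'-u-\rho_1(y'-y)(t_1)\rangle_0\big|\le C_\psi\,\rho_1^{-1/2}\,\|\rho_1Z(t_1)\|_0,
\end{equation}
where $C_\psi$ does not depend on $t_1\ge t_*$. Choose $t_1$ so that $C_\psi\rho_1^{-1/2}\le\frac14$.

By Lemma~\ref{lem:dense} in the appendix, there is a smooth solution $Z_{\rm lin}$ of the linearised system with $\|\rho_1Z_{\rm lin}(t_1)-(0,\psi,0)\|_0<\frac14$. Let $X'=X_\varepsilon$ have Cauchy data $X(t_0)+\varepsilon Z_{\rm lin}(t_0)$. By (L2), $Z/\varepsilon$ satisfies the same inequality as $Z_{\rm lin}$ for small $\varepsilon>0$. \Eqsref{lip} and \eqref{tail} then imply
\begin{equation}\label{move}
\langle\psi,u_\varepsilon-u\rangle_0\ge\Big(\frac34-\frac5{16}\Big)\varepsilon,\qquad \|u_\varepsilon-u\|_0\le C\varepsilon .
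\end{equation}

If $cu$ is constant, take $\psi$ to be a positive multiple of $cn_3$. Then $\int cu_\varepsilon n_3\,d\Omega>0$, so $cu_\varepsilon$ is not constant. Hence the condition $\hD(cu)\not\equiv0$ is dense, and so is $u\not\equiv0$. If $u\not\equiv0$ and $b=0$, take $\psi$ to be a positive multiple of $un_3$. By \Eqref{move},
\[
\int u_\varepsilon^2\,n_3\,d\Omega=2\int un_3(u_\varepsilon-u)\,d\Omega+\int(u_\varepsilon-u)^2n_3\,d\Omega>0
\]
for small $\varepsilon>0$. So the condition $b\ne0$ is dense too. The intersection of the two open dense sets is open and dense.

Finally, a solution with the expansions assumed in \cite{BFR} has $\lim A=1$ by \cite[Result~2]{BFR}. It lies in $\U$ by part~1 of Result~\ref{R2}, and it has $b=0$ by part~2.
\end{proof}

\subsection{A formulation with stable strong asymptotic flatness}

The vector $b$ is generically non-zero because the system of \cite{BFR} preserves an essentially arbitrary profile $u$. We now change the equations so that all modes of $\rho^2q$ other than $l=1$ are damped. This makes $e_\infty$ even under the antipodal map.

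Take standard free data and rename their function $\mu$ as $\mu_0$. Fix a smooth non-decreasing function $\phi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $\rho_1$ we keep $g,\beta,\Theta$ and set
\begin{equation}\label{new}
\mu=\mu_0^{\,1-\phi_1}\,8^{-\phi_1},\qquad \nu=\tfrac12\phi_1,\qquad \phi_1(t)=\phi(t/t_1).
\end{equation}
We call the resulting equations the \emph{damped system}. It coincides with the system of \cite{BFR} for $\rho\le\rho_1$. For $\rho\ge\rho_1^2$, \Eqref{closure} reads
\[
\kappa=-\tfrac38\,q-\tfrac12\,\av q .
\]

\begin{Result}[\textbf{Stable strong asymptotic flatness}]\label{R4}
Let $\U$ belong to standard free data. There are open sets $\U(\rho_1)$, defined for large $\rho_1$, which increase with $\rho_1$, have union $\U$, and have the following property. For \emph{all} Cauchy data in $\U(\rho_1)$, the solution of the damped system is global, agrees with the undamped solution for $\rho\le\rho_1$, and is strongly asymptotically flat. In terms of its ADM mass $m$ and momentum $P$,
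\[
A=1+\frac m\rho+O(\rho^{-2}),\quad q=-\frac{8P\cdot n}{\rho^2}+O(\rho^{-7/3}),\quad p=-\frac{\hD(P\cdot n)}\rho+O(\rho^{-4/3}).
\]
\end{Result}

\begin{proof}
We first check that the new free data are admissible with $\tau=2$ and $\sigma=\frac18$, uniformly in $\rho_1$. For large $t$ we have $\mu_0\le\mu\le\frac18$. Also $\dot\phi_1\ge0$, and $\dot\phi_1=O(1/t)$ uniformly in $t_1$. The identities
\[
\partial_t\log\mu=(1-\phi_1)\partial_t\log\mu_0-\dot\phi_1\log(8\mu_0),\qquad \hD\log\mu=(1-\phi_1)\hD\log\mu_0,
\]
together with $\log\mu_0=-t+\log c+O(\rho^{-1})$, give all the conditions on $\log\mu$. It follows that $\omega^{-1}\Theta=O(\rho^{-5/2})$. Finally, $\hD\omega=\frac12(1-\phi_1)\omega\hD\log\mu_0$ and
\[
(1-\phi_1)\omega\le C(1-\phi_1)\exp\big(-\tfrac12(1-\phi_1)t\big)\le C/t .
\]
Every term in a derivative of $\hD\omega$ contains this factor or a derivative of $\phi_1$. So $\hD\omega=O(1/t)$.

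Hence Result~\ref{R1} holds with $\lambda=\frac23$ and a single $\rho_*$ for the undamped system and all damped systems. For large $\rho_1\ge\rho_*$, let $\U(\rho_1)$ consist of the Cauchy data whose undamped solution reaches $\rho_1$ with $\|X(\rho_1)\|_4<\rho_1^{-2/3}$. These sets are open by (L2). They increase and are contained in $\U$ by Result~\ref{R1}, and they exhaust $\U$ by Result~\ref{R2}. For data in $\U(\rho_1)$, the damped solution agrees with the undamped one up to $\rho_1$. By Result~\ref{R1} it is global, with $a,y,p=O(\rho^{-2/3})$.

Put $w=\rho y$ and $z=\rho p$. For $\rho\ge\rho_1^2$, \Eqsref{ry}--\eqref{rp} become
\begin{equation}\label{wz}
\dot w=\hdiv z+\tfrac14w-\av w+O(\rho^{-1/3}),\qquad \dot z=\tfrac18\hD w-z+O(\rho^{-1/3}).
\end{equation}
The mean of the first equation is $\dot{\av w}=-\frac34\av w+O(\rho^{-1/3})$, so $\av w=O(\rho^{-1/3})$. Since the order symbol controls derivatives, we may eliminate $z$ to obtain
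\[
\ddot w+\tfrac34\dot w-\tfrac18(\hL+2)w=O(\rho^{-1/3}).
\]
For the $l=1$ part $w_1$ this gives $\dot w_1=O(\rho^{-1/3})$. Hence $w_1=d\cdot n+O(\rho^{-1/3})$ for some $d\in\mathbb R^3$. For the $l\ge2$ part, the function $\zeta=\rho^{3/8}w_{\ge2}$ satisfies
\[
\ddot\zeta+\mathsf B\zeta=O(\rho^{1/24}),\qquad \mathsf B=-\tfrac18(\hL+2)-\tfrac9{64}\ge\tfrac{23}{64}.
\]
The derivative of $(\|\dot\zeta\|_s^2+\langle\mathsf B\zeta,\zeta\rangle_s)^{1/2}$ is therefore at most $C_s\rho^{1/24}$. So $\zeta=O(\rho^{1/24})$, that is, $w_{\ge2}=O(\rho^{-1/3})$. With the second equation in \eqref{wz} we conclude that
\[
w=d\cdot n+O(\rho^{-1/3}),\qquad z=\tfrac18\hD(d\cdot n)+O(\rho^{-1/3}).
\]
Lemma~\ref{lem:lapse} now applies with
\[
e_\infty=-\tfrac18(d\cdot n)^2-\tfrac1{64}\big(|d|^2-(d\cdot n)^2\big).
\]
This function is even in $n$, so $b=0$ and the data set is strongly asymptotically flat. Its momentum is $P=\frac1{8\pi}\big(\frac18\cdot\frac{8\pi}3-\frac{4\pi}3\big)d=-d/8$.
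\end{proof}

\section{Black hole initial data sets}\label{sec:bh}

It remains to exhibit elements of $\U$. The Kerr-Schild slice of the Schwarzschild spacetime of mass $M>0$ has the standard free data
\begin{equation}\label{schw}
g=\Omega,\qquad \beta=0,\qquad \Theta=0,\qquad \mu=\frac M{2(\rho+2M)} .
\end{equation}

\begin{Result}[\textbf{Black hole data}]\label{R5}
The set $\U$ contains a neighbourhood of each of the following Cauchy data.
\begin{enumerate}
\item For the free data \eqref{schw} and any $\rho_0>0$, also inside the horizon: the Schwarzschild values $A=\sqrt{1+2M/\rho_0}$, $q=-4M/(\rho_0^2A)$, $p=0$.
\item For the same free data and any $\rho_0>0$: an arbitrary smooth $A>0$, with $q=0$ and $p=0$.
\item For any standard free data and sufficiently large $\rho_0$: the values at $\rho_0$ of given background fields with $A-1=O(\rho^{-1})$ and $q,p=O(\rho^{-2})$. The background need not satisfy the constraints.
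\end{enumerate}
\end{Result}

\begin{proof}
Since $\U$ is open, it suffices to show that these data lie in $\U$.

1. The same formulas with $\rho$ in place of $\rho_0$ solve \Eqref{sph} with $m=M$.

2. Here $q$ and $p$ vanish identically, and we are in the setting of \cite{B93}, whose argument we recall. The lapse solves $2\dot a=A^2\hL a-A(A+1)a$. Comparison with the solutions $(1-2m_\pm/\rho)^{-1/2}$ through the initial maximum and minimum bounds $A$, $1/A$ and $\rho|a|$. The Krylov--Safonov and Schauder estimates on $t$-intervals of fixed length then give global existence and $a=O(\rho^{-1})$.

3. These data satisfy $\|X(\rho_0)\|_4\le C/\rho_0<\rho_0^{-2/3}$, so Result~\ref{R1} applies.
\end{proof}

Part~3 covers the binary black hole backgrounds of \cite{BFR}, for all masses and separations. Near the Schwarzschild data of part~1, the formulas of Result~\ref{R2} give
\[
b=6MP+\frac3{32\pi}\int(u+4M)^2\,n\,d\Omega .
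\]
To first order, therefore, the logarithm in the metric appears exactly when the perturbation carries linear momentum. The two numerical examples displayed in \cite{BFR} are invariant under the antipodal map. This forces $b=0$, so they could not reveal that logarithm.

\section{Conclusions}

For the modified parabolic-hyperbolic system of \cite{BFR}, global existence with ADM fall-off is stable under small perturbations of the Cauchy data, with no symmetry assumption. Strong asymptotic flatness is not stable: generic solutions in $\U$ miss it by exactly one logarithm. The damped system \eqref{new} removes this defect without tuning the Cauchy data and without changing the solution in any prescribed bounded region.

We have not described the boundary of $\U$. In particular, for a given binary background our results apply from a sufficiently large initial sphere, and they do not say how close to the black holes this sphere can be placed.

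\appendix
\section{Dense range of the linearised evolution}

The following argument is the logarithmic convexity method of Agmon and Nirenberg \cite{AN}, in a form close to that used by Kotschwar \cite{Kot} for parabolic equations coupled to ordinary differential equations.

\begin{lemma}\label{lem:dense}
Linearise \Eqsref{eqA}--\eqref{eqp} about a smooth solution on $[t_0,t_1]$. The values at $t_1$ of the smooth solutions of the linearised system are dense in $L^2$.
\end{lemma}

\begin{proof}
In the variables $X$, the linearised system has the form
\[
\dot\alpha=\mathsf E\alpha+\mathsf C_0W,\qquad \dot W=\mathsf SW+\mathsf C_1\alpha .
\]
Here $\mathsf C_j$ has order $j$, $\mathsf S$ has order one, and $\mathsf S+\mathsf S^*$ has order zero. Moreover $\mathsf E+\mathsf L$ has order one, where $\mathsf L=1-\hD_A(\chi^{-1}A^2g^{AB}\hD_B)$ is self-adjoint and $\langle\mathsf L\xi,\xi\rangle_0$ is equivalent to $\|\xi\|_1^2$. Below, norms and scalar products without an index are those of $L^2$.

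Suppose that a non-zero element of $L^2$ is orthogonal to all the values at $t_1$. Use it as datum at $t_1$ for the adjoint system
\[
\alpha_*'=\mathsf E^*\alpha_*+\mathsf C_1^*W_*,\qquad W_*'=\mathsf S^*W_*+\mathsf C_0^*\alpha_*,
\]
where a prime now denotes $-\partial_t$. The $L^2$ energy estimate holds for this system, because $|\langle\mathsf C_1^*W_*,\alpha_*\rangle|\le C\|W_*\|\|\alpha_*\|_1$. So it has a solution in $C^0([t_0,t_1];L^2)$. The pairing of this solution with any smooth linearised solution is constant, hence zero. Therefore $(\alpha_*,W_*)$ vanishes at $t_0$.

Put $\xi=\Lambda^{-2}\alpha_*\in C^0H^2\cap C^1L^2$ and $\eta=\Lambda^{-1}W_*\in C^0H^1\cap C^1L^2$. Conjugation by a power of $\Lambda$ preserves principal symbols. Also $\Lambda^{-2}\mathsf C_1^*\Lambda$ has order zero and $\Lambda^{-1}\mathsf C_0^*\Lambda^2$ has order one. With $I=\|\xi\|^2+\|\eta\|^2$ and $\mathcal F=\langle\mathsf L\xi,\xi\rangle$, we can thus write
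\[
\xi'=-\mathsf L\xi+r,\qquad (\|\eta\|^2)'=2\theta\|\eta\|,\qquad \|r\|^2+\theta^2\le C(\mathcal F+I).
\]
As long as $I>0$, set $\mathcal N=\mathcal F/I$. We have
\begin{gather*}
I'=-2\mathcal F+2\langle r,\xi\rangle+2\theta\|\eta\|,\qquad
\mathcal F'=\langle\mathsf L'\xi,\xi\rangle-2\|\mathsf L\xi\|^2+2\langle r,\mathsf L\xi\rangle,\\
\|\mathsf L\xi\|^2-\mathcal N\mathcal F=\|\mathsf L\xi-\mathcal N\xi\|^2+\mathcal N^2\|\eta\|^2 .
\end{gather*}
Combining these identities gives
\begin{align*}
I\mathcal N'&=\langle\mathsf L'\xi,\xi\rangle-2\|\mathsf L\xi-\mathcal N\xi\|^2+2\langle r,\mathsf L\xi-\mathcal N\xi\rangle-2\mathcal N^2\|\eta\|^2-2\mathcal N\theta\|\eta\|\\
&\le C\mathcal F+\tfrac12\|r\|^2+\tfrac12\theta^2\le C(\mathcal N+1)I .
\end{align*}
So $\mathcal N$ stays bounded as $t$ decreases from $t_1$. Then $I'\ge-C(\mathcal N+1)I$ shows that $I$ cannot reach zero in finite time. This contradicts $I(t_0)=0$.
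\end{proof}

\end{document}
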